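\documentclass[11pt]{article}
\usepackage{fullpage,amsthm,amssymb,amsmath}
\usepackage{enumerate}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{thm:main}{Theorem~\ref{thm:main}}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand{\F}{\mathbb F_2}

\begin{document}
\title{A short proof of chi-boundedness of graph classes\\
excluding a wheel, or any graph, as a vertex-minor}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A class of graphs closed under taking induced subgraphs is \emph{$\chi$-bounded}
if the chromatic number of its members is bounded in terms of their clique number.
Choi, Kwon, Oum, and Wollan proved that excluding a wheel as a vertex-minor gives a
$\chi$-bounded class. We give a short proof that uses only Ramsey's theorem and
linear algebra over the binary field. The proof works for every excluded graph, so
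it also gives the theorem of Davies that all proper vertex-minor-closed classes are
$\chi$-bounded.
\end{abstract}

\section{Introduction}

We consider finite graphs without loops or parallel edges. We write $\chi(G)$ for
the chromatic number of a graph $G$, and $\omega(G)$ for the largest size of a
clique in $G$. Following Gy\'arf\'as~\cite{Gyarfas1987}, we call a class of graphs
\emph{$\chi$-bounded} if some function $g$ satisfies $\chi(G)\le g(\omega(G))$ for
all induced subgraphs $G$ of members of the class.

The \emph{vertex-minors} of a graph are the graphs obtained from it by local
complementations and vertex deletions; see Section~\ref{sec:prelim}. Circle graphs
and graphs of bounded rank-width form classes closed under these operations. The
former are $\chi$-bounded by a theorem of Gy\'arf\'as~\cite{Gyarfas1985}, and the
latter by a theorem of Dvo\v{r}\'ak and Kr\'al'~\cite{DK}. Geelen (see~\cite{DK})
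conjectured that excluding any fixed graph $H$ as a vertex-minor gives a
$\chi$-bounded class.

The \emph{wheel} $W_k$ is obtained from a cycle of length $k$ by adding a vertex
adjacent to the whole cycle. After the conjecture was confirmed for
$W_5$~\cite{DK} and for fans~\cite{CKO}, it was proved for all wheels.

\begin{theorem}[Choi, Kwon, Oum, and Wollan~\cite{CKOW}]\label{thm:wheel}
Let $k\ge 3$. The graphs having no vertex-minor isomorphic to $W_k$ form a
$\chi$-bounded class.
\end{theorem}

We know of three earlier routes to Theorem~\ref{thm:wheel}.
\begin{enumerate}[(I)]
\item The original proof~\cite{CKOW} obtains a long induced cycle from a theorem of
Chudnovsky, Scott, and Seymour~\cite{CSSholes}. It makes the attachments to this
cycle regular, and then turns each of several resulting configurations into a wheel.
\item Davies~\cite{Davies} proved the whole conjecture of Geelen. Using induced
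tree-like structures, he bounds the chromatic number in terms of that of balls of
radius $9$. He lowers the radius to $2$ by another theorem of Chudnovsky, Scott,
and Seymour~\cite{CSSstrings}, and treats radius $2$ by a separate argument.
\item Hickingbotham, Illingworth, Micek, and Walczak~\cite[Section~8.2]{HIMW}
derived the theorem of Davies again from their results on asymptotic dimension.
For the connection between asymptotic dimension and coloring, see Abrishami et
al.~\cite{Burling}.
\end{enumerate}

We give a direct proof whose only external ingredient is Ramsey's theorem. It does
not use the shape of the wheel, so we state it for an arbitrary graph.
Theorem~\ref{thm:wheel} is the case $H=W_k$.

\begin{thm:main}[Davies~\cite{Davies}]
Let $H$ be a graph. The graphs having no vertex-minor isomorphic to $H$ form a
$\chi$-bounded class.
\end{thm:main}

Several ideas in the proof are borrowed. The nested levelings, the triangular
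pattern of neighbors, the Ramsey argument on rectangles, and the use of local
complementations along a path all appear in~\cite{CKOW}. Choosing vertices greedily
by induction on the clique number is standard, as in the multicover arguments
of~\cite{CSSholes,CSSstrings}. Lemma~\ref{lem:independent} was observed by
Cautr\`es et al.~\cite[Section~3]{Universal}. Lemma~\ref{lem:twins} is close in
spirit to the removal of unwanted edges from an ``interfered'' subdivision of a
complete bipartite graph in~\cite[Section~2]{Davies}. The parts that we believe to
be new are Lemma~\ref{lem:span} and the dichotomy in which it is used.

Section~\ref{sec:prelim} fixes notation and shows how to shrink a path, and
Section~\ref{sec:overview} explains the plan. The linear algebra is in
Section~\ref{sec:span}. We use it in Section~\ref{sec:manufacture} to construct
vertex-minors, and complete the proof in Section~\ref{sec:main}.

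\section{Preliminaries}\label{sec:prelim}

Let $[k]=\{1,\ldots,k\}$. We identify the subsets of a finite set $T$ with the
vectors of $\F^T$, so that $A+B$ is the symmetric difference of $A$ and $B$.

Let $G$ be a graph. We write $N_G(v)$ for the set of neighbors of a vertex $v$. For
$X\subseteq V(G)$, we write $G[X]$ for the subgraph induced on $X$ and $\chi(X)$ for
its chromatic number, and we call $X$ \emph{connected} if $G[X]$ is connected. Two
disjoint vertex sets are \emph{anticomplete} if no edge joins them. A path may
consist of a single vertex.

To \emph{flip} a pair of distinct vertices is to change it from an edge to a
non-edge or conversely. \emph{Local complementation} at $v$ flips all pairs inside
$N_G(v)$, and the result is denoted by $G*v$. A \emph{vertex-minor} of $G$ is a graph
obtained from $G$ by local complementations and vertex deletions. (The deletions can
always be postponed to the end, so this agrees with the definition in~\cite{CKOW}.)
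We say that $G$ is \emph{$n$-universal} if every graph on $n$ vertices is isomorphic
to a vertex-minor of $G$.

The next lemma replaces an induced path by one vertex. We call this
\emph{shrinking} the path.

\begin{lemma}\label{lem:shrink}
Let $P=p_1p_2\cdots p_r$ be an induced path in a graph $G$, and let
$A_i=N_G(p_i)\setminus V(P)$. Then $G$ has a vertex-minor $G'$ on
$V(G)\setminus\{p_1,\ldots,p_{r-1}\}$ such that $N_{G'}(p_r)=A_1+\cdots+A_r$ and
\begin{enumerate}[(1)]
\item $G'-p_r$ and $G-V(P)$ differ only in pairs inside $A_1\cup\cdots\cup A_r$,
\item if $r\ge3$ and $A_2=\cdots=A_{r-1}=\emptyset$, then $G'-p_r=G-V(P)$.
\end{enumerate}
\end{lemma}
\begin{proof}
If $r\ge 2$, then passing to $(G*p_1)-p_1$ removes $p_1$, flips the pairs inside
$A_1$, replaces $A_2$ by $A_1+A_2$, and changes nothing else. Performing this step
at $p_1,\ldots,p_{r-1}$ in turn gives $p_r$ the required neighborhood, and (1) holds.

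Under the hypothesis of (2), we first reduce to $r=3$. This is possible because for
$r>3$, passing to $(G*p_2)-p_2$ only replaces $p_1p_2p_3$ by an edge $p_1p_3$. When
$r=3$, the steps at $p_1$ and at $p_2$ both flip the pairs inside $A_1$, so these
flips cancel.
\end{proof}

\section{Overview of the approach}\label{sec:overview}

We aim to produce every graph on some set $T$ of $n$ vertices. Local complementation
at a vertex outside $T$ adds the edge set of a clique to the graph on $T$, modulo
$2$. So it is enough to find $\binom n2$ pairwise non-adjacent vertices whose cliques
are linearly independent. We obtain these vertices by shrinking paths.

As in~\cite{CKOW}, repeated breadth-first search in a graph of large chromatic
number and small clique number gives pairwise anticomplete connected sets $Z_i$,
vertices $x_j$, and an independent set of vertices $y_{ij}$, where $y_{ij}$ links
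$Z_i$ to $x_j$. The obstacle is that $y_{ij}$ may have neighbors in $Z_{i'}$ for
$i'>i$. By Ramsey's theorem, we may assume that one of the following holds for all
$i<i'$.
\begin{itemize}
\item The vertices $y_{i1},y_{i2},\ldots$ have the same neighbors in $Z_{i'}$. Then
the unwanted edges cancel when we shrink a path through $Z_i$ between two of these
vertices, and we can take $T$ among the vertices $x_j$.
\item The vertices $y_{i1},y_{i2},\ldots$ have pairwise different neighborhoods in
$Z_{i'}$. Then the unwanted edges form matrices of large rank, and we use them
instead. We take $T$ among the vertices $y_{1j}$, and find the paths inside
$Z_2,Z_3,\ldots$.
\end{itemize}
In both cases the paths are selected by the lemma in the next section.

\section{Spanning lemma}\label{sec:span}

In this section and the next, $T$ is a set of size $n\ge2$ and $m=\binom n2$. For
$A\subseteq T$, let $K(A)$ be the set of $2$-element subsets of $A$. We regard
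$K(A)$ as a vector in the $m$-dimensional space $\mathcal E=\F^{K(T)}$ of all edge
sets of graphs on $T$. If $f$ assigns a subset of $T$ to each vertex of a path $P$,
then we put $f(P)=\sum_{v\in V(P)}f(v)$.

\begin{lemma}[Spanning lemma]\label{lem:span}
For each $i\in[m]$, let $Q_i$ be a connected graph and let $f_i:V(Q_i)\to\F^T$ be a
function whose values span $\F^T$. Then we can choose an induced path $P_i$ in each
$Q_i$ so that $K(f_1(P_1)),\ldots,K(f_m(P_m))$ is a basis of $\mathcal E$.
\end{lemma}
\begin{proof}
Fix $i$, and let $W$ be the span of the vectors $K(f_i(P))$ over all induced paths
$P$ of $Q_i$. It suffices to show that $W=\mathcal E$, for then we can choose
$P_1,\ldots,P_m$ in turn so that each new vector is outside the span of the earlier
ones.

For $A,B\in\F^T$, let $\beta(A,B)\in\mathcal E$ be the vector whose coordinate at
$\{s,t\}$ is $A_sB_t+A_tB_s$. Then $\beta$ is bilinear and $\beta(A,A)=0$. The
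coordinate of $K(A)$ at $\{s,t\}$ is $A_sA_t$, so by expanding we see that for all
$A,B,C\in\F^T$,
\[
\beta(A,B)=K(A+C+B)+K(A+C)+K(C+B)+K(C).
\]
Let $u,v$ be distinct vertices of $Q_i$, and let $P$ be a shortest path between
them. Put $A=f_i(u)$ and $B=f_i(v)$, and let $C$ be the sum of $f_i$ over the
internal vertices of $P$. The four terms on the right come from the induced paths
$P$, $P-v$, $P-u$, and $P-u-v$, except that the last term is zero if $P$ has no
internal vertex. Hence $\beta(f_i(u),f_i(v))\in W$.

Since the values of $f_i$ span $\F^T$, bilinearity gives $\beta(A,B)\in W$ for all
$A,B\in\F^T$. The vectors $\beta(\{s\},\{t\})$ with $s\ne t$ are the unit vectors of
$\mathcal E$, and so $W=\mathcal E$.
\end{proof}

\section{Manufacturing vertex-minors}\label{sec:manufacture}

Throughout this section, $G$ is a graph with $T\subseteq V(G)$, and
$f(v)=N_G(v)\cap T$ for each vertex $v$ outside $T$.

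\subsection{From an independent set}

\begin{lemma}[see~\cite{Universal}]\label{lem:independent}
Let $v_1,\ldots,v_m$ be pairwise non-adjacent vertices outside $T$. If
$K(f(v_1)),\ldots,K(f(v_m))$ is a basis of $\mathcal E$, then $G$ is $n$-universal.
\end{lemma}
\begin{proof}
Local complementation at $v_i$ adds $K(f(v_i))$ to the edge set of the graph induced
on $T$, and preserves the neighborhoods of $v_1,\ldots,v_m$. By applying it at a
suitable subset of these vertices, we can add any vector of $\mathcal E$, and so
obtain any graph on $T$.
\end{proof}

\subsection{From connected sets of full rank}

\begin{lemma}\label{lem:rank}
Let $Z_1,\ldots,Z_m$ be pairwise anticomplete connected subsets of
$V(G)\setminus T$. If $\{f(z):z\in Z_i\}$ spans $\F^T$ for each $i\in[m]$, then $G$
is $n$-universal.
\end{lemma}
\begin{proof}
By Lemma~\ref{lem:span}, there are induced paths $P_i$ in $G[Z_i]$ such that the
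vectors $K(f(P_i))$ form a basis of $\mathcal E$. Delete all vertices outside $T$ and
these paths, and shrink the paths one at a time. By Lemma~\ref{lem:shrink}(1),
shrinking $P_i$ replaces it by a vertex with neighborhood $f(P_i)\subseteq T$, and
otherwise changes only pairs inside $T$. Lemma~\ref{lem:independent} applies to the
resulting graph.
\end{proof}

\subsection{From vertices with equal neighborhoods}

\begin{lemma}\label{lem:twins}
Let $T=\{x_1,\ldots,x_n\}$, and let $Y=\{y_{ij}:1\le i\le m,\ 0\le j\le n\}$ be an
independent set of $m(n+1)$ vertices outside $T$. Let $Z_1,\ldots,Z_m$ be connected
subsets of $V(G)\setminus(T\cup Y)$ such that $T,Z_1,\ldots,Z_m$ are pairwise
anticomplete. Suppose that
\begin{enumerate}[(1)]
\item $y_{ij}$ is adjacent to $x_j$ if $j\ge1$, and is non-adjacent to $x_{j'}$ for
all $j'>j$,
\item $y_{ij}$ has a neighbor in $Z_i$, and has none in $Z_{i'}$ for $i'<i$,
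\item $y_{i0},\ldots,y_{in}$ have the same neighbors in $Z_{i'}$ for all $i'>i$.
\end{enumerate}
Then $G$ is $n$-universal.
\end{lemma}
\begin{proof}
By (1), we have $f(y_{i0})=\emptyset$, and $f(y_{i1}),\ldots,f(y_{in})$ is a basis
of $\F^T$. Apply Lemma~\ref{lem:span}, taking each $Q_i$ to be the complete graph on
$[n]$ and $f_i(j)=f(y_{ij})$. The path chosen in $Q_i$ has one or two vertices, so it
selects one or two of $y_{i1},\ldots,y_{in}$. If it selects only one, then we select
$y_{i0}$ as well. Thus we have distinct $u_i,v_i\in\{y_{i0},\ldots,y_{in}\}$ for each
$i$ such that the vectors $K(f(u_i)+f(v_i))$ form a basis of $\mathcal E$.

By (2), there is an induced path $P_i$ from $u_i$ to $v_i$ with its internal vertices
in $Z_i$. It has at least three vertices because $Y$ is independent. Delete all
vertices outside $T$ and these paths, and shrink $P_1,\ldots,P_m$ in this order. We
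claim that each step replaces $P_i$ by a vertex with neighborhood
$f(u_i)+f(v_i)\subseteq T$ and changes nothing else.

Suppose that this is true for the steps before $P_i$, so that the vertices left by
those steps have no neighbors in $P_i$. The internal vertices of $P_i$ have no
neighbors outside $P_i$, because $Z_i$ is anticomplete to $T$ and to every later
path. By (3) and the independence of $Y$, the ends $u_i$ and $v_i$ have the same
neighbors in the later paths, and these cancel in the sum of their neighborhoods.
So Lemma~\ref{lem:shrink}(2) proves the claim. After the last step,
Lemma~\ref{lem:independent} applies.
\end{proof}

\section{Main theorem}\label{sec:main}

We need Ramsey's theorem in the following form.

\begin{theorem}[Ramsey~\cite{Ramsey}]\label{thm:ramsey}
For all positive integers $r$ and $s$, there is an integer $N=R(r,s)$ such that,
whenever the $4$-element subsets of $[N]$ are colored with $r$ colors, some
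$s$-element subset of $[N]$ has all its $4$-element subsets of the same color.
\end{theorem}

\begin{theorem}\label{thm:main}
Let $H$ be a graph. The graphs having no vertex-minor isomorphic to $H$ form a
$\chi$-bounded class.
\end{theorem}
\begin{proof}
The class is closed under taking induced subgraphs. We show by induction on $q$ that
its members with clique number at most $q$ have bounded chromatic number. This is
clear for $q=1$. Let $q\ge2$, and let $c\ge1$ be a bound for $q-1$. Put
\[
n=\max(2,\abs{V(H)}),\qquad m=\binom n2,\qquad t=q+m\binom{2^n}{n},\qquad
N=R(2^7,2t).
\]
Note that $t$ exceeds each of $q$, $m$, and $2^n$. Suppose that $G$ is in the class,
$\omega(G)\le q$, and $\chi(G)>2^NN^2c$. We will reach a contradiction by showing
that $G$ is $n$-universal. By the choice of $c$, we have $\chi(N_G(v))\le c$ for
every vertex $v$.

\medskip
\noindent\textbf{Step 1. Nested levelings.}
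Starting from $X_0=V(G)$, we define sets $X_i,Y_i,Z_i$ for $i=1,\ldots,N$ with
$\chi(X_i)>2^{N-i}N^2c$. Take a component of $G[X_{i-1}]$ of maximum chromatic
number and a vertex in it, and let $L_d$ be the set of vertices at distance $d$ from
that vertex within the component. Coloring the even and the odd levels with separate
sets of colors shows that $\chi(L_d)\ge\chi(X_{i-1})/2>2^{N-i}N^2c$ for some $d$. As
$L_0$ and $L_1$ are $c$-colorable, we have $d\ge2$. Let
\[
X_i=L_d,\qquad Y_i=L_{d-1},\qquad Z_i=L_0\cup\cdots\cup L_{d-2}.
\]
All sets defined later lie in $X_i$. Therefore
$X_N,Y_1,\ldots,Y_N,Z_1,\ldots,Z_N$ are pairwise disjoint, and for each $i$,
\begin{enumerate}[(a)]
\item every vertex of $X_N$ has a neighbor in $Y_i$, and every vertex of $Y_i$ has a
neighbor in $Z_i$,
\item $Z_i$ is connected, and is anticomplete to $X_N$ and to $Y_{i'}\cup Z_{i'}$
for all $i'>i$.
\end{enumerate}

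\noindent\textbf{Step 2. A greedy choice.}
For $j=1,\ldots,N$ in turn, choose $x_j\in X_N$ adjacent to none of the vertices
$y_{ih}$ with $i\in[N]$ and $h<j$, and then for each $i\in[N]$ choose a neighbor
$y_{ij}\in Y_i$ of $x_j$. The vertex $x_j$ exists because the neighborhoods to be
avoided can be colored together with $N^2c<\chi(X_N)$ colors. Then
\begin{enumerate}[(a)]
\setcounter{enumi}{2}
\item $y_{ij}$ is adjacent to $x_j$, and is non-adjacent to $x_{j'}$ for all $j'>j$.
\end{enumerate}
In particular, the vertices $x_j$ are distinct, and so are the vertices $y_{ij}$.

\medskip
\noindent\textbf{Step 3. Ramsey's theorem.}
Color each subset $\{i,i',j,j'\}$ of $[N]$, where $i<i'<j<j'$, by recording
\begin{itemize}
\item which of the six pairs among $y_{ij},y_{ij'},y_{i'j},y_{i'j'}$ are edges, and
\item whether $y_{ij}$ and $y_{ij'}$ have the same neighbors in $Z_{i'}$.
\end{itemize}
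This uses at most $2^7$ colors, so Theorem~\ref{thm:ramsey} gives a set of $2t$
integers on which the color is constant. Let $I$ consist of its $t$ smallest
elements, and $J$ of the others.

View $(y_{ij})_{i\in I,j\in J}$ as a $t\times t$ array. If one of the six pairs is an
edge in the constant color, then the first or last row, the first or last column, or
one of the two diagonals is a clique of size $t>q$, which is impossible. Any two
entries lie in a common $2\times2$ subarray, so $\{y_{ij}:i\in I,\ j\in J\}$ is an
independent set. The last bit of the color leaves two cases.

\medskip
\noindent\textbf{Case 1.} For all $i<i'$ in $I$, the vertices $y_{ij}$ with $j\in J$
have the same neighbors in $Z_{i'}$.

Keep $m$ elements of $I$ and $n+1$ elements of $J$, and renumber them in increasing
order as $1,\ldots,m$ and $0,\ldots,n$, respectively. By (a), (b), and (c),
Lemma~\ref{lem:twins} applies with $T=\{x_1,\ldots,x_n\}$. So $G$ is $n$-universal.

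\medskip
\noindent\textbf{Case 2.} For all $i<i'$ in $I$, the vertices $y_{ij}$ with $j\in J$
have pairwise different neighborhoods in $Z_{i'}$.

Let $i=\min I$, and let $U$ consist of $2^n$ of the vertices $y_{ij}$ with $j\in J$.
For each $i'\in I\setminus\{i\}$, the $U\times Z_{i'}$ adjacency matrix has $2^n$
distinct rows, so some $n$ of its rows are linearly independent over $\F$. Since
$t-1\ge m\binom{2^n}{n}$, one $n$-element set $T\subseteq U$ indexes linearly
independent rows for at least $m$ values of $i'$. For each of these values, the
columns $N_G(z)\cap T$ with $z\in Z_{i'}$ span $\F^T$. By (b) and
Lemma~\ref{lem:rank}, $G$ is $n$-universal.

\medskip
In both cases $G$ has a vertex-minor isomorphic to $H$, a contradiction. Hence
$2^NN^2c$ is a bound for $q$.
\end{proof}

\end{document}
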